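\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title[Orders and parameters in weak quasi-o-minimality]{How much does weak quasi-o-minimality depend on the order and on parameters?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremI}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Claim}{Claim}
\newtheorem*{Claim*}{Claim}

\newcommand{\Mon}{{\mathfrak C}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
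\DeclareMathOperator{\Th}{Th}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Moconja and Tanovi\'c proved that weak quasi-o-minimality is independent of the choice of a $0$-definable linear order. We show that, once $\acl^{eq}(\emptyset)$ is named, it may be tested on orders that use arbitrary parameters, vary with the formula, and are merely externally definable or invariant. This answers their question on removing parameters. For completely arbitrary orders we prove a structure theorem and a min--max characterization. It follows that every convexly orderable, in particular every VC-minimal, expansion of an ordered group is weakly o-minimal.
\end{abstract}

\maketitle

\noindent
A complete theory $T$ is weakly quasi-o-minimal with respect to a definable\footnote{Unless parameters are mentioned, definability is over $\emptyset$.} linear order $<$ if each parametrically definable subset of its monster model $\Mon$ is a Boolean combination of definable sets and convex sets. The notion is due to Kuda\u\i bergenov \cite{Kud}. The main theorem of Moconja and Tanovi\'c \cite[Theorem 1]{MT} identifies these theories with the weakly monotone ones, and shows that any definable linear order may replace $<$. In \cite{MT2} they proved the same independence for relatively definable orders on the locus of a complete type. In both papers the two orders are defined over the same base, and the base matters: a dense order with an equivalence relation having two dense classes becomes weakly quasi-o-minimal only when a class is named. They asked in \cite[Question 8.3]{MT} whether parameters can always be removed if $\acl^{eq}(\emptyset)=\dcl^{eq}(\emptyset)$.

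Here we let the second order be arbitrary. Let $\Delta$ be a set of formulae $\phi(x;\bar y)$, where $x$ is a single variable. We say that a linear order on a model $M$ \emph{bounds} $\Delta$ if for every $\phi\in\Delta$ there is a finite bound on the number of convex components of the sets $\phi(M,\bar b)$. Following Guingona and Laskowski \cite{GL}, $T$ is \emph{convexly orderable} if some order on some model bounds the set of all formulae. It is \emph{locally convexly orderable} if each finite $\Delta$ is bounded by some order on some model \cite{FG}. VC-minimal theories \cite{Adler} have the first property \cite[Theorem 2.4]{GL}, and quasi-VC-minimal theories have the second \cite[Corollary 2.6]{FG}.

For a small $A\subseteq\Mon^{eq}$, let $T_A$ be the theory of $\Mon$ with all $A$-definable relations named, and put $T^*=T_{\acl^{eq}(\emptyset)}$.

\begin{TheoremI}\label{T1}
Let $T$ be a complete theory with infinite models and a definable linear order $<$.
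\begin{enumerate}[(i)]
\item The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $T^*$ is weakly quasi-o-minimal with respect to $<$;
\item for some small $A\subseteq\Mon$, the theory $T_A$ is weakly quasi-o-minimal with respect to some $A$-definable linear order;
\item every finite set of formulae is bounded by an externally definable linear order on some model of $T$;
\item every finite set of formulae is bounded by a linear order on $\Mon$ that is invariant over some small set.
\end{enumerate}
\item $T$ itself is weakly quasi-o-minimal with respect to $<$ if and only if these conditions hold and every definable equivalence relation on $\Mon$ with finitely many classes has definable classes.
\end{enumerate}
\end{TheoremI}

Condition (2) does not mention $<$, so part (ii) contains \cite[Theorem 1(ii)]{MT}. It also gives a positive answer to \cite[Question 8.3]{MT}. By \cite[Theorem 1(i)]{MT}, each of (2)--(4) makes $T^*$ weakly monotone, so the description of binary relations and the monotonicity theorem of \cite[Theorem 2]{MT} apply to it. Our proof does not use the classification of definable orders on which \cite{MT} and \cite{MT2} rely.

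It remains to see what happens if invariance is dropped from (4). Flenner and Guingona asked whether every convexly orderable, linearly ordered structure is weakly quasi-o-minimal \cite[Open Question 3.8]{FG}. The next theorem shows that this is true if the unary sets are not required to be definable, and that it is otherwise false even up to expansion. The \emph{width} $w(\Delta)$ measures how complicated the finite alternating configurations built from instances of $\Delta$ can be (Definition \ref{D width}). It depends only on $T$, $<$ and $\Delta$.

\begin{TheoremI}\label{T2}
Let $T$ be a complete theory with a definable linear order $<$, let $M\models T$, and let $\Delta$ be a set of formulae, finite or infinite, that contains $x<y$.
\begin{enumerate}[(i)]
\item The following conditions are equivalent:
\begin{enumerate}[(1)]
\item some linear order on $M$ bounds $\Delta$;
\item there is a finite partition of $M$ such that, for each $\phi\in\Delta$, the sets $\phi(M,\bar b)$ have boundedly many $<$-convex components on each part;
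\item $w(\Delta)$ is finite.
\end{enumerate}
\item The least possible number of parts in (2) is exactly $w(\Delta)$.
\end{enumerate}
However, there is a VC-minimal theory with a definable linear order that has no weakly quasi-o-minimal expansion.
\end{TheoremI}

For ordered groups no assumption on the second order is needed.

\begin{TheoremI}\label{T3}
Let $T$ be the complete theory of an expansion of an infinite ordered group, and let $G$ be its monster model.
\begin{enumerate}[(i)]
\item The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $T$ is locally convexly orderable;
\item $T^*$ is weakly quasi-o-minimal;
\item $G$ is abelian, each $nG$ $(n\geq1)$ has finite index, and every parametrically definable subset of $G$ is a finite union of sets $C\cap(g+nG)$ with $C$ convex.
\end{enumerate}
\item $T$ is convexly orderable if and only if it is VC-minimal, if and only if it is weakly o-minimal with respect to the group order.
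\end{enumerate}
\end{TheoremI}

For ordered groups without additional structure, part (ii) follows from \cite[Theorem 3.1]{FG}. For pure ordered fields it follows from Guingona's theorem that the convexly orderable ones are real closed \cite{G}. The closest result for expansions is that of Simon and Walsberg \cite{SW}, who derive (3) from dp-minimality when only finitely many convex subgroups are parametrically definable. Theorem \ref{T3} puts no restriction on convex subgroups. In that generality dp-minimality is not enough, as the ordered field $\mathbb R((t))$ shows; see \cite{SW}.

\smallskip
Section 1 fixes notation. Sections 2--5 contain four independent arguments: a comparison of two linear orders, the removal of parameters, the min--max theorem, and an analysis of the translates of a set in a divisible group. They are combined in Sections 6--8 to prove the three theorems. Section 9 contains a corollary on fields and two questions.

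\section{Preliminaries}

$T$ is a complete one-sorted theory with infinite models. In a formula $\phi(x;\bar y)$ there are no parameters and $x$ is a single variable. Its \emph{instances} in $M$ are the sets $\phi(M,\bar b)$ with $\bar b$ in $M$. A relation on $M$ is \emph{externally definable} if it is the trace on $M$ of a relation parametrically definable in an elementary extension. An equivalence relation is \emph{finite} if it has finitely many classes.

\subsection{Alternation and colorings}
Let $(X,<)$ be a linear order and $F,Y\subseteq X$. We say that $F$ \emph{splits} $Y$ if both $Y\cap F$ and $Y\smallsetminus F$ are non-empty. The \emph{alternation} $\alt_<(F,Y)\in\mathbb N\cup\{\infty\}$ is the supremum of those $n$ for which there are $y_0<\dots<y_n$ in $Y$ such that $F$ splits every $\{y_i,y_{i+1}\}$. If $F\cap Y$ has $c$ convex components in $(Y,<)$, then $2c-2\leq\alt_<(F,Y)\leq 2c$. So bounding components is the same as bounding alternation.

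A \emph{$k$-coloring} is a partition into $k$ possibly empty sets, called colors, and a \emph{coloring} is a $k$-coloring for some finite $k$. Two sets have the same \emph{germ at $+\infty$} if they agree on a non-empty final part of $X$.

\begin{Remark}\label{R basic}
(i) The alternation on $Y$ of a Boolean combination of $F_1,\dots,F_s$ is at most $\sum_j\alt_<(F_j,Y)$.

(ii) Suppose that $F_1,\dots,F_s$ have alternation at most $N$ on each color of a $k$-coloring. Then $X$ has a partition into at most $skN+1$ convex pieces, on each of which every $F_j$ agrees with a union of colors. Indeed, for each $j$ and each color $P$, at most $N$ initial parts of $X$ cut $P$ into sets not split by $F_j$. Cut $X$ along all of these initial parts.

(iii) Consequently, the sets of finite alternation on each color of a fixed $k$-coloring have at most $2^k$ germs at $+\infty$.

(iv) The \emph{concatenation} of a coloring $P_1,\dots,P_k$ is the order $\lhd$ that agrees with $<$ on each color and satisfies $P_1\lhd\dots\lhd P_k$. We have $\alt_\lhd(F,X)<k+\sum_i\alt_<(F,P_i)$.
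\end{Remark}

\begin{Definition}
Let $<$ be a linear order on $M\models T$. A coloring of $M$ is \emph{$<$-good for $\Delta$} if for each $\phi\in\Delta$ there is $N_\phi\in\mathbb N$ such that $\alt_<(F,P)\leq N_\phi$ for all instances $F$ of $\phi$ and all colors $P$.
\end{Definition}

A refinement of a good coloring is good. The concatenation of a coloring that is good for $\Delta$ bounds $\Delta$.

\subsection{Model-theoretic facts}
The first lemma is a uniform version of \cite[Proposition 2.3]{MT}.

\begin{Lemma}\label{L char}
Let $A\subseteq\Mon^{eq}$ be small and let $<$ be an $A$-definable linear order on $\Mon$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $T_A$ is weakly quasi-o-minimal with respect to $<$;
\item $\alt_<(F,p(\Mon))$ is finite for all parametrically definable $F\subseteq\Mon$ and all $p\in S_1(A)$;
\item every formula has a $<$-good coloring of $\Mon$ with $A$-definable colors.
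\end{enumerate}
\end{Lemma}
\begin{proof}
(1)$\Rightarrow$(2) follows from Remark \ref{R basic}(i), and (3)$\Rightarrow$(1) from Remark \ref{R basic}(ii). Assume (2), and fix $\phi(x;\bar y)$ and $p\in S_1(A)$. The set
\[\bigcup_{i<\omega}\Big(p(x_i)\cup\{x_i<x_{i+1},\ \phi(x_i;\bar y)\Leftrightarrow\neg\phi(x_{i+1};\bar y)\}\Big)\]
is not realized in $\Mon$, so it is inconsistent. Hence the instances of $\phi$ have bounded alternation on $\theta_p(\Mon)$ for some $\theta_p\in p$. Finitely many of the sets $\theta_p(\Mon)$ cover $\Mon$, and making them disjoint gives (3).
\end{proof}

The next lemma is the local form of \cite[Corollary 2.9]{GL}.

\begin{Lemma}\label{L dp}
A locally convexly orderable theory is dp-minimal, and hence NIP.
\end{Lemma}
\begin{proof}
Suppose that $T$ is not dp-minimal. Then there are formulae $\phi,\psi$ such that, for each $s$, every model contains instances $F_1,\dots,F_s$ of $\phi$, instances $H_1,\dots,H_s$ of $\psi$, and elements $c_{ij}$ $(1\leq i,j\leq s)$ with $c_{ij}\in F_l\Leftrightarrow l=i$ and $c_{ij}\in H_l\Leftrightarrow l=j$. If all instances have alternation at most $N$ in some order, then these $2s$ sets cut the model into at most $2sN+1$ convex pieces. The $c_{ij}$ lie in distinct pieces, which is impossible for large $s$.
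\end{proof}

We use two published results. Ordered groups are understood to be bi-ordered.

\begin{Fact}\label{F cited}
(i) Let $T$ be NIP and $M$ a small model. A formula forks over $M$ if and only if it divides over $M$ \cite[Theorem 1.1]{CK}. A global type that does not fork over $M$ is $M$-invariant \cite[Chapter 5]{Guide}.

(ii) A dp-minimal ordered group is abelian \cite[Proposition 3.3]{Simon}.
\end{Fact}

\section{Comparing two linear orders}

We show that if the intervals of one order have few components in another, then the converse holds on each color of a canonical coloring. The idea is to rank the components of $(-\infty,x)$ by their age. It resembles the elder rule of persistent homology \cite{EH}. For finite orders, the components of $(x,+\infty)$ are the slots of the insertion encoding of permutations \cite{ALR}.

\begin{Proposition}\label{P two orders}
Let $<$ and $\lhd$ be linear orders on a set $X$. Suppose that for every $x\in X$, each of the $<$-intervals $(-\infty,x)$ and $(x,+\infty)$ has at most $K$ $\lhd$-convex components. Then $X$ has a $4^K$-coloring, with colors definable in $(X,<,\lhd)$, such that
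\[\alt_<(F,P)\leq 2K\cdot\alt_\lhd(F,X)\]
for every $F\subseteq X$ and every color $P$.
\end{Proposition}
\begin{proof}
Let $\mathcal C_x$ be the set of $\lhd$-convex components of $(-\infty,x)$. For $C\subseteq X$, let $\fin(C)$ be the least $<$-final part containing $C$. Final parts are comparable under inclusion, so $\mathcal C_x$ is linearly ordered by
\[H\prec C\quad\text{iff}\quad \fin(H)\supsetneq\fin(C),\ \text{ or }\ \fin(H)=\fin(C)\text{ and }H\lhd C.\]
For $e<x$, let $r(e,x)\in\{1,\dots,K\}$ be the position in $(\mathcal C_x,\prec)$ of the component that contains $e$.

\begin{Claim*}
If $e<x<x'$, then $r(e,x')\leq r(e,x)$.
\end{Claim*}
\begin{proof}[Proof of the claim]
Let $C\in\mathcal C_x$ and $C'\in\mathcal C_{x'}$ contain $e$, so that $C\subseteq C'$. It suffices to show that every $H'\prec C'$ in $\mathcal C_{x'}$ contains some $H\prec C$ from $\mathcal C_x$.

Since $e\in\fin(C')\subseteq\fin(H')$, the set $H'\cap(-\infty,x)$ is a non-empty $<$-initial part of $H'$. So it generates the same final part as $H'$. It is a finite union of members of $\mathcal C_x$, hence one of these members, $H$, satisfies
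\[\fin(H)=\fin(H')\supseteq\fin(C')\supseteq\fin(C).\]
If one of the inclusions is strict, then $H\prec C$. Otherwise $H'\lhd C'$, so $H\lhd C$, and again $H\prec C$.
\end{proof}

For $1\leq r\leq K$, let $U_r$ be the set of all $x$ such that the $r$-th member $C$ of $(\mathcal C_x,\prec)$ exists and $x\lhd C$. Lying in the same member of $\mathcal C_x$ is a first-order condition in $(X,<,\lhd)$, as is the comparison of two members by $\prec$. Thus $U_r$ is definable there. Members of $\mathcal C_x$ are $\lhd$-convex and do not contain $x$, so
\[x\lhd e\ \Longleftrightarrow\ x\in U_{r(e,x)}\qquad\text{whenever }e<x.\]
Put $L_e=\{x\mid x\lhd e\}$. By the claim, $(e,+\infty)$ is partitioned into at most $K$ $<$-convex pieces, on each of which $L_e$ agrees with some $U_r$. Reversing $<$ gives definable sets $V_1,\dots,V_K$ that do the same for $(-\infty,e)$.

Take as colors the atoms of the Boolean algebra generated by the $U_r$ and $V_r$. Counting $\{e\}$, we have partitioned $X$ into at most $2K+1$ convex pieces, on each of which $L_e$ agrees with a union of colors. Hence $\alt_<(L_e,P)\leq 2K$ for every color $P$.

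Finally, let $\alt_\lhd(F,X)=n<\infty$. On a finite set $Y\subseteq P$, the set $F$ agrees with a Boolean combination of at most $n$ sets $L_e$: take those $e\in Y$ which $F$ separates from their $\lhd$-predecessor in $Y$. Remark \ref{R basic}(i) gives $\alt_<(F,Y)\leq 2Kn$.
\end{proof}

This already extends the order-independence theorem of \cite{MT2} to invariant orders.

\begin{Corollary}
Let $p\in S(A)$. Let $<$ be a relatively $A$-definable linear order and $\lhd$ an $A$-invariant linear order on $p(\Mon)$. If every relatively $\Mon$-definable subset of $p(\Mon)$ has finitely many $\lhd$-convex components, then every such subset has finitely many $<$-convex components.
\end{Corollary}
\begin{proof}
$\Aut(\Mon/A)$ acts transitively by automorphisms on $(p(\Mon),<,\lhd)$. So a bound $K$ as in Proposition \ref{P two orders} exists, and only one color is non-empty.
\end{proof}

\section{Removing parameters}

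In this section $<$ is a definable linear order on $\Mon$. We remove a parameter by sending it to the left end of the set of its admissible values. This is modelled on the familiar construction of $\acl^{eq}$-definable types one variable at a time, as in \cite{J}, but we apply it directly to equivalence relations.

\begin{Lemma}\label{L limit}
Suppose that every formula has a $<$-good coloring of $\Mon$. Let $D\subseteq\Mon$ be non-empty and $B$-definable, and let $(E_z\mid z\in D)$ be a $B$-definable family of equivalence relations on $\Mon$, each with at most $n$ classes. Then
\[E(x,y):=(\exists z\in D)(\forall z'\in D)\,(z'\leq z\Rightarrow E_{z'}(x,y))\]
is a $B$-definable finite equivalence relation. Every finite subset of an $E$-class is contained in an $E_z$-class for some $z\in D$.
\end{Lemma}
\begin{proof}
Only the finiteness of $E$ needs an argument. Regard $E_z(x,y)$ as a formula with distinguished variable $z$, and fix a good coloring for it. Call a color $Q$ coinitial if for every $z\in D$ there is $z'\in Q\cap D$ with $z'\leq z$. There are finitely many colors, so the coinitial ones cover a non-empty initial part of $D$.

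Let $Q$ be coinitial. For fixed $x,y$, finite alternation makes the truth value of $E_z(x,y)$ constant for $z$ in a non-empty initial part of $Q\cap D$. Let $E^Q(x,y)$ be this value. On any finite set, $E^Q$ agrees with some $E_z$. Hence $E^Q$ is an equivalence relation with at most $n$ classes.

If $E^Q(x,y)$ holds for all coinitial $Q$, then $E_z(x,y)$ holds on a non-empty initial part of $D$. Thus $E$ contains the finite equivalence relation $\bigcap_QE^Q$.
\end{proof}

\begin{Proposition}\label{P parameters}
Suppose that $T_A$ is weakly quasi-o-minimal with respect to $<$ for some small $A\subseteq\Mon^{eq}$. Then for every formula $\phi$ there is a definable finite equivalence relation on $\Mon$ whose classes form a $<$-good coloring for $\phi$.
\end{Proposition}
\begin{proof}
By Lemma \ref{L char}, the hypothesis of Lemma \ref{L limit} holds, and $\phi$ has a good coloring with parametrically definable colors. Let $N$ be its alternation bound. Call a finite equivalence relation \emph{suitable} if every instance of $\phi$ has alternation at most $N$ on each class. Some suitable relation is definable over a finite subset of $\Mon$. By induction, it is enough to show that if one is definable over $Ba$, where $a\in\Mon$, then one is definable over $B$.

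Write the given relation as $E_a$, where $E_z(x,y)$ is a formula over $B$, and let $n$ be its number of classes. Let $D$ be the set of all $z$ such that $E_z$ is a suitable equivalence relation with at most $n$ classes. Then $D$ is $B$-definable and contains $a$. Let $E$ be given by Lemma \ref{L limit}. Any $N+2$ elements of an $E$-class lie in one class of a suitable relation, so $E$ is suitable.
\end{proof}

\section{Patterns and width}

Fix a definable linear order $<$, a model $M$, and a set of formulae $\Delta$. Two obstacles to convex orderability appear in \cite{FG}: many disjoint cofinal sets (Lemma 3.2 there), and a tree on which a formula alternates with the level (Section 4.2 there). The following definition is suggested by both.

\begin{Definition}\label{D width}
Let $m:\Delta\to\mathbb N\smallsetminus\{0\}$.
\begin{enumerate}[(a)]
\item The \emph{$m$-patterns} are finite subsets of $M$, defined recursively together with a weight. A singleton is a pattern of weight $1$. Suppose that $F$ is an instance of $\phi\in\Delta$ and
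\[Y_1<Z_1<Y_2<Z_2<\dots<Y_{m(\phi)}<Z_{m(\phi)},\]
where each $Y_i\subseteq F$ is a pattern of weight $a$ and each $Z_i\subseteq M\smallsetminus F$ is a pattern of weight $b$. Then the union of these sets is a pattern of weight $a+b$.
\item For $Y\subseteq M$, $w_m(Y)$ is the supremum of the weights of $m$-patterns contained in $Y$, with $w_m(\emptyset)=0$.
\item The \emph{width} of $\Delta$ is $w(\Delta)=\min_m w_m(M)\in\mathbb N\cup\{\infty\}$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{R width}
(i) By induction, a pattern of weight $k$ contains patterns of all weights $1,\dots,k$.

(ii) A pattern involves finitely many elements and instances, so the existence of a pattern of the same shape is a first-order sentence. Hence $w(\Delta)$ does not depend on $M$.
\end{Remark}

\begin{Proposition}\label{P minmax}
$M$ has a $k$-coloring that is $<$-good for $\Delta$ if and only if $w(\Delta)\leq k$.
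\end{Proposition}
\begin{proof}
Suppose that a good $k$-coloring with bounds $N_\phi$ is given, and put $m(\phi)=4^k(N_\phi+1)$. We show by induction that an $m$-pattern of weight $j$ meets at least $j$ colors. Use the notation of Definition \ref{D width}(a). There are sets of colors $S,S'$ such that, for at least $N_\phi+1$ indices $i$, the colors met by $Y_i$ form $S$ and those met by $Z_i$ form $S'$. On a color in $S\cap S'$, the set $F$ would have alternation at least $2N_\phi+1$. So $S\cap S'=\emptyset$ and $|S\cup S'|\geq a+b$. It follows that $w_m(M)\leq k$.

\smallskip
For the converse, fix $m$ and define
\[g_0(\phi)=0,\qquad g_k(\phi)=4k\,m(\phi)\,(g_{k-1}(\phi)+1).\]

\begin{Claim*}
Every finite $Y\subseteq M$ with $w_m(Y)\leq k$ has a $k$-coloring in which every instance of every $\phi\in\Delta$ has alternation at most $g_k(\phi)$ on each color.
\end{Claim*}
\begin{proof}[Proof of the claim]
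We use induction on $k$, and may assume that $Y\neq\emptyset$, so $k\geq1$. Call a convex subset $J$ of $(Y,<)$ \emph{reducible} if it is a singleton, or if it is split by an instance $H$ of a formula in $\Delta$ such that
\[w_m(J\cap H)+w_m(J\smallsetminus H)\leq k.\]
In the second case both summands are smaller than $k$, and we can color the two parts by induction with disjoint sets of colors. So every reducible set has a $k$-coloring with bounds $g_{k-1}$.

Partition $Y$ into reducible sets $J_1<\dots<J_s$ with $s$ least possible. Color each of them in this way, always using the colors $1,\dots,k$. If $s=1$ we are done, so let $s>1$. Fix an instance $F$ of $\phi\in\Delta$. Call an index $i<s$ \emph{active} if $F$ splits $U_i=J_i\cup J_{i+1}$, and let $t$ be the number of active indices.

We show that $t<4k\,m(\phi)$. By the minimality of $s$, no $U_i$ is reducible. So for active $i$ we have
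\[a_i:=w_m(U_i\cap F)\in\{1,\dots,k\}\qquad\text{and}\qquad w_m(U_i\smallsetminus F)\geq k+1-a_i.\]
If $t\geq4k\,m(\phi)$, then some $2m(\phi)$ active indices have the same parity and the same value $a_i=a$. The corresponding $U_i$ are disjoint. Going through them in increasing order, choose alternately a pattern of weight $a$ inside $F$ and a pattern of weight $k+1-a$ outside $F$. The union is a pattern of weight $k+1$ in $Y$, a contradiction.

Now fix a color $P$, and count the pairs $y<y'$ of consecutive elements of $P$ that are split by $F$. The set $F$ splits at most $t+1$ of the $J_i$, and each of these contains at most $g_{k-1}(\phi)$ such pairs. If instead $y\in J_i$ and $y'\in J_{i'}$ with $i<i'$, then $[i,i')$ contains an active index. These ranges are disjoint for distinct pairs, so there are at most $t$ pairs of this kind. Altogether,
\[\alt_<(F,P)\leq(t+1)g_{k-1}(\phi)+t\leq g_k(\phi).\qedhere\]
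\end{proof}

Suppose that $w_m(M)\leq k$. For each finite $Y$, the colorings of $M$ that satisfy the bounds $g_k$ on $Y$ form a non-empty closed subset of the compact space $\{1,\dots,k\}^M$. These sets shrink as $Y$ grows, and any point of their intersection is a good $k$-coloring.
\end{proof}

\section{Translates in divisible groups}

\begin{Proposition}\label{P divisible}
For all $k,N$ there is $B\in\mathbb N$ with the following property. Let $D$ be a divisible ordered abelian group with a $k$-coloring, and let $X\subseteq D$. If every translate of $X$ has alternation at most $N$ on every color, then $\alt_<(X,D)<B$.
\end{Proposition}
\begin{proof}
We first show that, at any one scale, $X$ splits only boundedly many disjoint intervals. A long alternating sequence will then force a new color to appear at each of $k$ successive scales. Let $\chi$ be the characteristic function of $X$, and put
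\[q=2^k,\qquad c=(q+1)kN+1,\qquad t=2c,\qquad c'=t(2t+2).\]

\begin{Claim}\label{C1}
Let $d\geq0$. There are no $c$ points $x$ with $\chi(x)\neq\chi(x+d)$ for which the intervals $[x-d,x+d]$ are pairwise disjoint.
\end{Claim}
\begin{proof}[Proof of Claim \ref{C1}]
Let $e=d/q!$. By Remark \ref{R basic}(ii), $D$ is partitioned into at most $c$ convex pieces, on each of which all the sets $X-je$ $(0\leq j\leq q)$ agree with unions of colors. There are at most $q$ such unions. So for each piece $I$ there are $i<j\leq q$ such that $\chi(y+ie)=\chi(y+je)$ for all $y\in I$.

Suppose that $[x-d,x+d]\subseteq I$. Since $0\leq ie\leq d$, we have $\chi(y)=\chi(y+(j-i)e)$ for all $y\in[x,x+d]$. As $d$ is a multiple of $(j-i)e$, this gives $\chi(x)=\chi(x+d)$. Thus each interval in the claim meets at least two pieces, and at most $c-1$ disjoint intervals can do that.
\end{proof}

\begin{Claim}\label{C2}
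Let $\delta>0$. In any family of pairwise disjoint intervals of the form $[u,u+\delta)$, fewer than $c'$ are split by $X$.
\end{Claim}
\begin{proof}[Proof of Claim \ref{C2}]
Suppose otherwise. List $c'$ split intervals in increasing order and keep every $(2t+2)$-th one. We obtain intervals $I_1<\dots<I_t$ such that points of distinct intervals differ by more than $2t\delta$. Choose $x_i<x_i+d_i$ in $I_i$ with $\chi(x_i)\neq\chi(x_i+d_i)$.

For $S\subseteq\{1,\dots,t\}$ put $d_S=\sum_{i\in S}d_i$, so $0\leq d_S<t\delta$. Say that $S$ \emph{detects} $i$ if $\chi(y)\neq\chi(y+d_S)$ for some $y\in\{x_i,x_i+d_i\}$. If $i\notin S$, then $S\cup\{i\}$ or $S$ detects $i$, since otherwise
\[\chi(x_i)=\chi(x_i+d_i+d_S)=\chi(x_i+d_i).\]
So each $i$ is detected by at least half of all sets $S$. By double counting, some $S$ detects at least $t/2=c$ indices. The corresponding points $y$ are more than $2d_S$ apart, contradicting Claim \ref{C1} for $d=d_S$.
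\end{proof}

Choose an odd $L>N+2c'+1$ and put $B=L^k$. Suppose that $\chi$ alternates along $a_0<\dots<a_B$. For $0\leq j\leq k$ let
\[\delta_j=\min\{a_{i+L^j}-a_i\mid 0\leq i\leq B-L^j\}.\]
We prove by induction on $j$ that every interval $[g,g+\delta_j)$ meets at least $j+1$ colors. For $j=k$ this is a contradiction.

The case $j=0$ is trivial. Assume the statement for $j<k$, and suppose that $J=[g,g+\delta_{j+1})$ meets at most $j+1$ colors. Choose $i$ with $a_{i+L^{j+1}}-a_i=\delta_{j+1}$. Put $h=g-a_i$, and for $0\leq s<L$ put
\[b_s=a_{i+sL^j},\qquad I_s=[b_s,b_s+\delta_j).\]
The intervals $I_s+h$ are disjoint and contained in $J$. By the induction hypothesis, each of them meets every color that meets $J$. Fix one such color $P$ and choose $y_s\in P\cap(I_s+h)$.

By Claim \ref{C2}, the equivalence $y_s\in X+h\Leftrightarrow b_s\in X$ fails for fewer than $c'$ values of $s$. Since $L^j$ is odd, $\chi$ alternates along the $b_s$. Therefore $\alt_<(X+h,P)\geq L-1-2c'>N$, contrary to the hypothesis.
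\end{proof}

\section{Proof of Theorem 1}

\begin{Lemma}\label{L external}
Let $T$ be NIP and let $M_0$ be a small model. If a finite set $\Delta$ is bounded by an externally definable linear order on some model, then it is bounded by an $M_0$-invariant linear order on $\Mon$.
\end{Lemma}
\begin{proof}
Let the given order on $M$ be defined by $\psi(x,x',\bar d)$, where $\bar d$ lies in $M'\succcurlyeq M$. Let $N$ bound the alternation in this order of all instances of formulae from $\Delta$. For $\bar x$ of length $N+3$, let $\theta(\bar x,\bar z)$ say that $\psi(\cdot,\cdot,\bar z)$ is a strict linear order on the set of entries of $\bar x$, and that every instance of every $\phi\in\Delta$ has alternation at most $N$ on this ordered set.

The instances of $\phi$ in $M'$ and in $M$ have the same traces on a finite subset of $M$. So $M'\models\theta(\bar a,\bar d)$ for all $\bar a$ in $M$. It follows that for every $s$ the sentence $\forall\bar x_1\dots\bar x_s\exists\bar z\bigwedge_i\theta(\bar x_i,\bar z)$ holds in $M$. Hence
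\[\Sigma(\bar z)=\{\theta(\bar a,\bar z)\mid\bar a\in\Mon^{N+3}\}\]
is consistent. It is also invariant under $\Aut(\Mon)$, so no finite conjunction of its members divides over $M_0$. By Fact \ref{F cited}(i) none of them forks over $M_0$, and $\Sigma$ extends to a global $M_0$-invariant type $\mathfrak q(\bar z)$.

Define $a\lhd b$ by $\psi(a,b,\bar z)\in\mathfrak q$. This relation is $M_0$-invariant. Since $\Sigma\subseteq\mathfrak q$, on any set of at most $N+3$ elements it is a linear order in which the instances have alternation at most $N$. The same therefore holds on $\Mon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) (1)$\Rightarrow$(2): Take for $A$ a small model, so that $\acl^{eq}(\emptyset)\subseteq\dcl^{eq}(A)$.

(2)$\Rightarrow$(3): By Lemma \ref{L char} and a common refinement, a finite $\Delta$ has an $A$-definable coloring that is good with respect to the given order. Its concatenation is an $A$-definable order that bounds $\Delta$.

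(3)$\Rightarrow$(4): $T$ is NIP by Lemma \ref{L dp}, so Lemma \ref{L external} applies.

(4)$\Rightarrow$(1): For each $\phi$ choose an invariant order $\lhd_\phi$ that bounds $\{\phi,\,x<y\}$. Let $A$ be a small set over which all these orders are invariant. The $<$-intervals $(-\infty,a)$ have boundedly many $\lhd_\phi$-components, and hence so do the intervals $(a,+\infty)$. Proposition \ref{P two orders} gives a $<$-good coloring for $\phi$ whose colors are definable in $(\Mon,<,\lhd_\phi)$. These colors are $A$-invariant, so the locus of each $p\in S_1(A)$ lies in one of them. Thus all instances of $\phi$ have finite $<$-alternation on $p(\Mon)$.

By Lemma \ref{L char}, $T_A$ is weakly quasi-o-minimal with respect to $<$. By Proposition \ref{P parameters}, every formula has a $<$-good coloring by the classes of a definable finite equivalence relation. Such classes are $\acl^{eq}(\emptyset)$-definable, so Lemma \ref{L char} gives (1).

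\smallskip
(ii) Assume (1) and the condition on equivalence relations. Then the colors supplied by Proposition \ref{P parameters} are definable, so $T$ is weakly quasi-o-minimal with respect to $<$ by Lemma \ref{L char}.

Conversely, let $T$ be weakly quasi-o-minimal with respect to $<$. Then (2) holds. Let $E$ be a definable finite equivalence relation and $p\in S_1(T)$. Every $E$-class has finite alternation on $p(\Mon)$, so exactly one class contains a non-empty initial part of $p(\Mon)$. That class is invariant under $\Aut(\Mon)$, so it contains $p(\Mon)$. Hence all $E$-classes are invariant. Being parametrically definable, they are definable.
\end{proof}

\section{Proof of Theorem 2}

We begin with the example.\footnote{No priority is claimed for the mere negative answer to \cite[Open Question 3.8]{FG}. The thesis \cite{Mak}, which we were unable to examine, may contain results on that question.} It is built on a double cover of $(\mathbb R,+,<)$ in which two translations lift to maps that do not commute.

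Let $\Gamma$ be the group $\mathbb Z\times\mathbb Z\times\mathbb Z/2\mathbb Z$ with multiplication
\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').\]
Put $\alpha=(1,0,0)$, $\beta=(0,1,0)$ and $\zeta=(0,0,1)$. Then $\zeta$ is central of order $2$, and $\alpha\beta=\zeta\beta\alpha$. The homomorphism $\lambda:\Gamma\to\mathbb R$ given by $\lambda(a,b,c)=a+b\sqrt2$ has kernel $\{1,\zeta\}$. Fix a set $R$ of coset representatives for $\lambda(\Gamma)$ in $\mathbb R$. Let $\mathcal N$ be the structure with the following three sorts:
\begin{itemize}
\item $V=\mathbb R$, as an ordered $\mathbb Q$-vector space with constants $1$ and $\sqrt2$.
\item $W=\Gamma\times R$, with a function symbol for left multiplication by each $\gamma\in\Gamma$, and the map $\pi:W\to V$ given by $\pi(\gamma,r)=\lambda(\gamma)+r$. The action is free, the fibers of $\pi$ are the sets $\{w,\zeta w\}$, and $\pi(\gamma w)=\pi(w)+\lambda(\gamma)$.
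\item $M=\mathbb R\times\mathbb Q$, ordered lexicographically, with a map $\rho:M\to W$. We choose $\rho$ so that $\sigma=\pi\circ\rho$ is the first projection, and each fiber of $\sigma$ is divided into two dense fibers of $\rho$.
\end{itemize}
Let $T_0$ be the theory of the sort $M$ with all relations definable in $\mathcal N$. The other two sorts are definable quotients of $M$, so we may use them in any model of $T_0$.

\begin{Proposition}\label{P example}
$T_0$ is VC-minimal and has no weakly quasi-o-minimal expansion.
\end{Proposition}
\begin{proof}
We first check that $\Th(\mathcal N)$ eliminates quantifiers. Let $f:\mathcal A\to\mathcal B$ be an isomorphism between finitely generated substructures of two $\aleph_1$-saturated models. We extend $f$ to a new element of each sort.

For an element of $V$, use quantifier elimination for ordered vector spaces. For $w\in W\smallsetminus\mathcal A$ we may then assume that $\pi(w)\in\mathcal A$. The fiber $\{w,\zeta w\}$ misses $\mathcal A$, so the fiber over $f(\pi(w))$ misses $\mathcal B$. Choose $w'$ in the latter and send $\gamma w$ to $\gamma w'$ for all $\gamma\in\Gamma$. This extends $f$ because the action is free. For $a\in M\smallsetminus\mathcal A$ we may assume that $\rho(a)\in\mathcal A$. Only finitely many elements of $\mathcal A$ lie in the $\sigma$-fiber of $a$. By density, some $a'$ with $\rho(a')=f(\rho(a))$ has the corresponding position among their images, and we send $a$ to $a'$.

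By inspection of atomic formulae, every parametrically definable subset of a model of $T_0$ is now a Boolean combination of instances of
\begin{gather*}
\sigma(x)<\sigma(y),\qquad\sigma(x)\leq\sigma(y),\qquad\rho(x)=\rho(y),\\
\rho(x)=\rho(y)\land x<z,\qquad\rho(x)=\rho(y)\land x\leq z.
\end{gather*}
Any two of these instances are nested or disjoint. The existence of such a generating family is the definition of VC-minimality.

\smallskip
Suppose that $T'$ is a weakly quasi-o-minimal expansion of $T_0$, and work in its monster model. By Theorem \ref{T1}(ii), $T'$ is weakly quasi-o-minimal with respect to $<$. So the formula $\rho(x)=\rho(y)$ has a $<$-good coloring with definable colors $P_1,\dots,P_k$. For $v\in V$, take the least $i$ such that $P_i\cap\sigma^{-1}(v)$ is coinitial in $\sigma^{-1}(v)$. The map $\rho$ is constant on a non-empty initial part of this set. Let $s(v)$ be its value there. Then $s:V\to W$ is a definable section of $\pi$, and there are definable functions $\varepsilon,\eta:V\to\mathbb Z/2\mathbb Z$ with
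\[\alpha s(v)=\zeta^{\varepsilon(v)}s(v+1),\qquad\beta s(v)=\zeta^{\eta(v)}s(v+\sqrt2).\]

Let $X\subseteq V$ be definable. The sets $\sigma^{-1}(X+g)$ are instances of one formula. By Lemma \ref{L char} and Remark \ref{R basic}(iii), the translates of $X$ have only finitely many germs at $+\infty$. So the stabilizer of the germ of $X$ has finite index in $V$, and since $V$ is divisible it equals $V$. In particular, for all large $v$ we have $\varepsilon(v+\sqrt2)=\varepsilon(v)$ and $\eta(v+1)=\eta(v)$. For such $v$,
\[\alpha\beta s(v)=\zeta^{\varepsilon(v)+\eta(v)}s(v+1+\sqrt2)=\beta\alpha s(v).\]
This is impossible, because $\alpha\beta=\zeta\beta\alpha$ and $\zeta$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Condition (2) says that $M$ has a $<$-good coloring for $\Delta$. If $\lhd$ bounds $\Delta$, then Proposition \ref{P two orders} applies to $(M,<,\lhd)$, since $\Delta$ contains $x<y$. The resulting coloring is good for all of $\Delta$, so (1) implies (2). Concatenation gives the converse. The equivalence of (2) and (3), together with part (ii), is Proposition \ref{P minmax}. The last assertion is Proposition \ref{P example}.
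\end{proof}

\section{Proof of Theorem 3}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Cosets of a definable subgroup of finite index are $\acl^{eq}(\emptyset)$-definable, so (3) implies (2). Lemma \ref{L char} and concatenation show that (2) implies (1).

Assume (1). By Lemma \ref{L dp} and Fact \ref{F cited}(ii), $G$ is abelian. By Theorem \ref{T2} and Remark \ref{R width}(ii), every formula has a $<$-good coloring of $G$. The cosets of $nG$ are disjoint and cofinal, so they have distinct germs at $+\infty$. If the formula $x-y\in nG$ has a good $k$-coloring, then Remark \ref{R basic}(iii) gives
\begin{equation}\label{E index}
[G:nG]\leq2^k.
\end{equation}

Let $X\subseteq G$ be parametrically definable. Its translates are instances of one formula, so they have bounded alternation on the colors of some coloring. The subgroup $D=\bigcap_{n\geq1}nG$ is divisible, because $G$ is torsion-free. Restrict the coloring to $D$, and apply Proposition \ref{P divisible} to each of the sets $(X-g)\cap D$. We obtain a single $B$ such that $\alt_<(X,g+D)<B$ for all $g\in G$.

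Thus the type saying that $x_0<\dots<x_B$, that $X$ splits each $\{x_i,x_{i+1}\}$, and that $x_i-x_0\in nG$ for all $i$ and $n$, is not realized. By saturation there is one $n$ such that $\alt_<(X,g+nG)<B$ for all $g$. As $nG$ has finite index, (3) follows.

\smallskip
(ii) A weakly o-minimal theory is VC-minimal, with the formulae defining initial parts as a generating family. VC-minimal theories are convexly orderable by \cite[Theorem 2.4]{GL}.

Let $T$ be convexly orderable. Theorem \ref{T2}, applied to the set of all formulae, makes the number $k$ in \eqref{E index} independent of $n$. Since $G$ is torsion-free, $[G:nG]^r=[G:n^rG]\leq2^k$ for all $r$, so $G$ is divisible. By part (i), every parametrically definable subset of the monster model $G$ is a finite union of convex sets. Hence $T$ is weakly o-minimal.
\end{proof}

\section{Concluding remarks}

For fields, the local and global forms of convex orderability coincide.

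\begin{Corollary}
Every locally convexly orderable expansion of a divisible ordered abelian group has a weakly o-minimal theory. In particular, a quasi-VC-minimal expansion of an ordered field has a weakly o-minimal theory, and the field is real closed.
\end{Corollary}
\begin{proof}
In Theorem \ref{T3}(i)(3) we have $nG=G$ for all $n$. Weakly o-minimal ordered fields are real closed by \cite[Theorem 5.3]{MMS}.
\end{proof}

We close with two questions. The proof of Proposition \ref{P parameters} uses the order on the sort from which the parameters come, so it does not apply to a single type in an arbitrary theory.

\begin{Question}
Let $p\in S(A)$ carry a relatively $A$-definable linear order. Suppose that all extensions of $p$ over some small $B\supseteq A$ are weakly o-minimal in the sense of \cite{MT2}. Are its extensions over $\acl^{eq}(A)$ weakly o-minimal?
\end{Question}

In Proposition \ref{P example}, the obstacle to naming a good coloring is a non-split central extension of a group of definable maps.

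\begin{Question}
Which locally convexly orderable theories with a definable linear order are reducts of weakly quasi-o-minimal theories?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Adler} H. Adler, \emph{Theories controlled by formulas of Vapnik--Chervonenkis codimension 1}, preprint, 2008.

\bibitem{ALR} M. H. Albert, S. Linton and N. Ru\v skuc, \emph{The insertion encoding of permutations}, Electron. J. Combin. 12 (2005), R47.

\bibitem{CK} A. Chernikov and I. Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symb. Log. 77 (2012), 1--20.

\bibitem{EH} H. Edelsbrunner and J. Harer, \emph{Computational Topology: An Introduction}, Amer. Math. Soc., 2010.

\bibitem{FG} J. Flenner and V. Guingona, \emph{Convexly orderable groups and valued fields}, J. Symb. Log. 79 (2014); arXiv:1210.0404.

\bibitem{G} V. Guingona, \emph{On VC-minimal fields and dp-smallness}, Arch. Math. Logic 53 (2014); arXiv:1307.8004.

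\bibitem{GL} V. Guingona and M. C. Laskowski, \emph{On VC-minimal theories and variants}, Arch. Math. Logic 52 (2013); arXiv:1110.4274.

\bibitem{J} W. Johnson, \emph{On the proof of elimination of imaginaries in algebraically closed valued fields}, Notre Dame J. Form. Log. 61 (2020).

\bibitem{Kud} K. Zh. Kuda\u\i bergenov, \emph{Weakly quasi-o-minimal models}, Siberian Adv. Math. 20 (2010), 285--292.

\bibitem{MMS} D. Macpherson, D. Marker and C. Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000), 5435--5483.

\bibitem{Mak} T. P. Makuluni, \emph{Complexity Classifications in Model Theory and Computable Structures}, Ph.D. thesis, University of Wisconsin--Madison, 2018.

\bibitem{MT} S. Moconja and P. Tanovi\'c, \emph{Does weak quasi-o-minimality behave better than weak o-minimality?}, Arch. Math. Logic 61 (2022); arXiv:1811.05228.

\bibitem{MT2} S. Moconja and P. Tanovi\'c, \emph{Weakly o-minimal types}, arXiv:2404.08260.

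\bibitem{Simon} P. Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. 76 (2011), 448--460.

\bibitem{Guide} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SW} P. Simon and E. Walsberg, \emph{Dp and other minimalities}, arXiv:1909.05399.

\end{thebibliography}

\end{document}
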